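\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}
\newcommand{\eop}{\hfill$\square$}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{A Valuative Proof of the Purity of Crystalline Strata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf ABSTRACT.} Consider an $F^n$-crystal over a locally noetherian scheme $S$ of characteristic $p$. Li and Vasiu proved that the locus where its Newton polygon has a prescribed break point is affine over $S$. We give a short proof of their theorem. After passing to an exterior power, we choose one Frobenius eigenvector at a geometric generic point of the locus. A valuation is centered in the locus exactly when it is nonnegative on a fixed finite set of Witt coordinates of this vector, and affineness follows from Chevalley's theorem. The proof needs no slope filtration or isogeny theorem in families, no lifting theorem for truncated morphisms, no normalization, and no gluing.

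\bigskip\noindent
{\bf KEY WORDS:} $F$-crystal, Newton polygon, break point, purity, valuation.

\bigskip\noindent
{\bf MSC 2020:} 13F35, 14F30, 14G17, and 14L05

\section{Introduction}\label{S1}

A reduced locally closed subscheme $Z$ of a locally noetherian scheme $Y$ is {\it pure} in $Y$ when the inclusion $Z\to Y$ is an affine morphism (\cite{NVW}, Definition 1.1). In that case $Z$ is also {\it weakly pure}: if $\bar Z$ is its closure, every irreducible component of $\bar Z-Z$ has codimension $1$ in $\bar Z$ (\cite{G2}, (21.12.7)).

Fix a prime $p$ and an integer $n\ge 1$, and put $q=p^n$. Let $\mathcal C=(\mathcal M,\phi_{\mathcal M})$ be an {\it $F^n$-crystal} of rank $r$ over a locally noetherian $\mathbb F_p$-scheme $S$. Thus $\mathcal M$ is a locally free crystal of rank $r$ on the big crystalline site of $S$ over $\mathbb Z_p$, and $\phi_{\mathcal M}$ is an isogeny to $\mathcal M$ from its pullback by the $n$-th power of Frobenius.

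For $x\in S$ let $\alpha_1(x)\le\cdots\le\alpha_r(x)$ be the Newton slopes of the fiber at $x$, normalized by $\mathrm{ord}(p)=1$. The {\it Newton polygon} $\nu_x$ interpolates linearly the values $\nu_x(i)=\alpha_1(x)+\cdots+\alpha_i(x)$ for $0\le i\le r$. Its {\it break points} are its end points and the points $(i,\nu_x(i))$ with $\alpha_i(x)<\alpha_{i+1}(x)$. For $(a,b)\in\mathbb N^2$ put
$$T=T_{(a,b)}(\mathcal C)=\{x\in S\mid (a,b)\text{ is a break point of }\nu_x\}.$$
This set is locally closed (see Section \ref{S2}). All such loci are given their reduced scheme structure.

De Jong and Oort showed that the loci $S_\nu=\{x\in S\mid\nu_x=\nu\}$ are weakly pure (\cite{dJO}, Theorem 4.1), and Vasiu showed that they are pure (\cite{V}, Main Theorem B). Zink \cite{Z} gave a short proof of weak purity for $p$-divisible groups. Yang proved that $T$ is weakly pure (\cite{Y}, Theorem 1.1), and Viehmann proved purity for one break point in the function field setting (\cite{Vi}, Theorem 1). Our purpose is to give a simpler proof of the following theorem of Li and Vasiu (\cite{LV}, Theorem 1), which first appeared in \cite{L}.

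\begin{thm}\label{T1}
For every $(a,b)\in\mathbb N^2$, the inclusion $T\to S$ is affine.
\end{thm}

Section \ref{S2} reduces Theorem \ref{T1} to a statement about one matrix, and Section \ref{S3} proves that statement. In Section \ref{S4} we recover the two consequences drawn in \cite{LV}. According to \cite{LV}, the case $n=1$ of the second goes back to Deligne.

\begin{cor}\label{C1}
For every Newton polygon $\nu$, the inclusion $S_\nu\to S$ is affine.
\end{cor}

\begin{cor}\label{C2}
For $m\in\mathbb N$, let $S_m$ be the locus where the $p$-rank, i.e., the multiplicity of the slope $0$, equals $m$. Then the inclusion $S_m\to S$ is affine.
\end{cor}

The proof in \cite{LV}, like the one in \cite{Vi}, follows the method of \cite{V}. It first passes to a complete normal local base. At each point of $T$ of codimension $1$ it builds a truncated eigenvector from Katz's isogeny theorem and the Hodge--Newton decomposition (\cite{K}, Theorems 2.6.1 and 2.4.2). It then compares these vectors by means of a lifting theorem for truncated morphisms (\cite{V}, Theorem 5.1.1), descends and glues them, and extends the result across codimension $2$. None of these steps occurs here. We take one exact eigenvector at the generic point and test its integrality one valuation at a time (Proposition \ref{P1}). The only theorems on crystals that we use are the two already needed to define $T$ as a subscheme, namely those of Dieudonn\'e--Manin and of Grothendieck--Katz.

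Several ideas are taken from earlier work. The passage to an exterior power appears in \cite{K}, \cite{Y}, \cite{Vi}, and \cite{LV}. The use of Chevalley's theorem and of an affine scheme of truncated morphisms is due to Vasiu \cite{V}; our scheme $\Spec B$ plays the role of the scheme $\mathbb I_s$ of \cite{LV}, Subsection 3.3. One half of Proposition \ref{P1} is a form of Dwork's trick of iterating Frobenius (compare \cite{K}, Section 2.7), and the other half adapts the contraction argument of \cite{LV}, Lemma 4. A related test over discrete valuation rings, in terms of the ramification of a Galois character, is given in \cite{Y}, Section 4.

\section{Preliminary reductions}\label{S2}

Let $R$ be a perfect $\mathbb F_p$-algebra, $W(R)$ its ring of Witt vectors, and $\sigma$ the $n$-th power of the Frobenius of $W(R)$. We write $z\in W(R)^r$ as $(z_0,z_1,\ldots)$, and we call the $z_i\in R^r$ the {\it coordinates} of $z$. With powers taken entrywise,
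$$\sigma(z)=(z_0^q,z_1^q,\ldots)\qquad\text{and}\qquad pz=(0,z_0^p,z_1^p,\ldots).$$
Two vectors are congruent modulo $p^s$ if and only if their first $s$ coordinates agree. Hence for an inclusion $R\subseteq R'$ of perfect rings we have
\begin{equation}\label{E1}
W(R)[1/p]\cap W(R')=W(R).
\end{equation}
We put $\mathbb Q_q=W(\mathbb F_q)[1/p]$.

An {\it absolute value} will always be real valued, non-archimedean, and non-trivial. We write $|D|\le 1$ if it is bounded by $1$ on a subring $D$. Its {\it center} on $D$ is then the prime ideal $\{f\in D\mid |f|<1\}$.

\subsection{Some classical results}\label{S21}

\begin{fact}[Dieudonn\'e--Manin]\label{F1}
Let $k$ be an algebraically closed field of characteristic $p$. Let $L=W(k)^r$, and let $\psi$ be a $\sigma$-linear bijection of $L[1/p]$.

\smallskip
{\bf (a)} If all slopes of $\psi$ are nonnegative, there is a $t\in\mathbb N$ such that $p^t\psi^j(L)\subseteq L$ for all $j\ge 0$.

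\smallskip
{\bf (b)} If all slopes of $\psi$ are positive and $s\in\mathbb N$, then $\psi^j(L)\subseteq p^sL$ for all large $j$.

\smallskip
{\bf (c)} The vectors of $L[1/p]$ fixed by $\psi$ form a $\mathbb Q_q$-vector space whose dimension is the multiplicity of the slope $0$.
\end{fact}

Indeed, the classification (see \cite{M} and \cite{K}, Section 1.3) writes $L[1/p]$ as a direct sum of spaces with bases $e,\psi(e),\ldots,\psi^{h-1}(e)$, where $\psi^h(e)=p^de$ and $d/h$ is the slope in lowest terms. This gives (c). It also gives (a) and (b) for the lattice spanned by these bases, and hence for every lattice.

\begin{fact}[Grothendieck--Katz]\label{F2}
For $i\in\{1,\ldots,r\}$ and $c\in\mathbb R$, each of the conditions $\nu_x(i)\ge c$ and $\nu_x(i)>c$ defines a closed subset of $S$.
\end{fact}

For the first condition, apply \cite{K}, Theorem 2.3.1 to $\bigwedge^i\mathcal C$. The second reduces to the first because $r!\,\nu_x(i)\in\mathbb Z$.

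\begin{fact}[Chevalley]\label{F3}
If $X\to Y$ is a finite surjective morphism with $X$ affine and $Y$ noetherian, then $Y$ is affine.
\end{fact}

\begin{fact}\label{F4}
Let $D$ be a noetherian domain and $K$ an algebraic extension of its fraction field. Every non-zero prime $\mathfrak p$ of $D$ is the center of an absolute value on $K$ with $|D|\le 1$.
\end{fact}

Fact \ref{F3} is \cite{G1}, (6.7.1). For Fact \ref{F4}, dominate $D_{\mathfrak p}$ by a discrete valuation ring of its fraction field (\cite{G1}, (7.1.7)) and extend the valuation to $K$.

\subsection{On $a$}\label{S22}

If $a>r$, then $T$ is empty, so let $a\le r$. The slopes of $\bigwedge^a\mathcal C$ at $x$ are the sums $\alpha_{i_1}(x)+\cdots+\alpha_{i_a}(x)$ with $i_1<\cdots<i_a$. The least one is $\nu_x(a)$, and it has multiplicity $1$ exactly when $a\in\{0,r\}$ or $\alpha_a(x)<\alpha_{a+1}(x)$. Therefore $T_{(a,b)}(\mathcal C)=T_{(1,b)}(\bigwedge^a\mathcal C)$, and from now on we take $a=1\le r$.

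\subsection{On $S$ and $T$}\label{S23}

By Fact \ref{F2} the set
$$Z=\{x\in S\mid \nu_x(1)\ge b\text{ and }\nu_x(2)>2b\}$$
is closed in $S$ (omit the second condition if $r=1$), and $T=\{x\in Z\mid\nu_x(1)=b\}$ is open in $Z$.

Theorem \ref{T1} is Zariski local on $S$. So we may suppose that $S=\Spec A$ and that the vector bundle on $S$ defined by $\mathcal M$ is free, and we must show that $T$ is affine. Let $Z_1,\ldots,Z_l$ be the irreducible components of $Z$. The morphism $\coprod_i(T\cap Z_i)\to T$ is finite and surjective. By Fact \ref{F3} we may therefore replace $S$ by a component $Z_i$ that meets $T$. We are then in the following situation.

\begin{quote}
$(*)$ The ring $A$ is a noetherian domain, and $T$ is open in $S$ and contains the generic point. All slopes at all points of $S$ are at least $b$. The slope $b$ has multiplicity $1$ on $T$ and does not occur on $S-T$.
\end{quote}

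\subsection{A description of $\mathcal C$}\label{S24}

Let $K$ be an algebraic closure of the fraction field of $A$, and let $R=\bigcup_iA^{1/p^i}\subseteq K$. Evaluating $\mathcal M$ at the divided power thickenings $W_s(R)\to R$ gives finite projective $W_s(R)$-modules $M_s$ with $M_{s+1}/p^sM_{s+1}=M_s$. The module $M_1$ is free, so by Nakayama's lemma the $M_s$ have compatible bases. On $\varprojlim M_s=W(R)^r$ the isogeny $\phi_{\mathcal M}$ acts as $z\mapsto G\sigma(z)$, where $G$ is an $r\times r$ matrix over $W(R)$.

For every perfect $R$-algebra $R'$ define
$$\psi:W(R')[1/p]^r\to W(R')[1/p]^r,\qquad \psi(z)=p^{-b}G\sigma(z).$$
These maps are compatible with homomorphisms of perfect $R$-algebras. If $R'$ is an algebraically closed field lying over $x\in S$, then $\psi$ is bijective and its slopes are the numbers $\alpha_i(x)-b$.

\section{Proof of Theorem \ref{T1}}\label{S3}

We work in the situation $(*)$. In Subsection \ref{S31} we define a finitely generated $A$-algebra $B$. In Subsection \ref{S32} we determine the absolute values that are bounded by $1$ on $B$. In Subsection \ref{S33} we deduce that $\Spec B$ is a finite cover of $T$.

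\subsection{The generic eigenvector}\label{S31}

By Fact \ref{F1} (a) over $K$, we can fix $t\in\mathbb N$ such that all the maps $p^t\psi^j$ preserve $W(K)^r$. Write $p^t\psi^j=H_j\sigma^j$, where $H_j=p^{t-bj}G\sigma(G)\cdots\sigma^{j-1}(G)$. The entries of $H_j$ lie both in $W(R)[1/p]$ and in $W(K)$. So (\ref{E1}) gives
\begin{equation}\label{E2}
p^t\psi^j=H_j\sigma^j\quad\text{with }H_j\text{ a matrix over }W(R),\quad\text{for all }j\ge 0.
\end{equation}
In particular, $p^t\psi^j$ preserves $W(R')^r$ for every perfect $R$-algebra $R'$.

By Fact \ref{F1} (c) there is a non-zero fixed vector of $\psi$ over $K$. Scaling it by a power of $p$, we obtain
$$v=(v_0,v_1,\ldots)\in W(K)^r\quad\text{with}\quad\psi(v)=v\quad\text{and}\quad v_0\ne 0.$$
Let $B$ be the $A$-subalgebra of $K$ generated by the entries of $v_0,\ldots,v_{2t}$.

\subsection{Integrality of the eigenvector}\label{S32}

Fix an absolute value on $K$ with $|A|\le 1$, and let $x\in S$ be its center. The completion $\widehat K$ is algebraically closed (\cite{BGR}, Proposition 3.4.1/3). Its valuation ring $O$ is perfect and contains $R$ and $\mathbb F_q$. Let $\mathfrak m$ be the maximal ideal of $O$. The field $k=O/\mathfrak m$ is algebraically closed and lies over $x$. We write $z\mapsto\bar z$ for the surjection $W(O)^r\to W(k)^r$.

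For $s\ge 1$ and $0\ne\pi\in\mathfrak m$, consider the $W(O)$-submodule
$$J(s,\pi)=\ker\bigl(W(O)^r\to W_s(O/\pi O)^r\bigr).$$
Two vectors are congruent modulo $J(s,\pi)$ if and only if their first $s$ coordinates are congruent modulo $\pi$. Thus these submodules define the topology of coordinatewise convergence on $W(O)^r$. This topology is separated and complete, so a sequence converges as soon as its successive differences tend to $0$. The map $\sigma$ and all matrices over $W(O)$ preserve each $J(s,\pi)$, and hence are continuous.

\begin{lemma}\label{L1}
Let $z\in W(O)^r$ and $s\ge 1$. If $\bar z\in p^sW(k)^r$, then the first $s$ coordinates of $p^t\psi^j(z)$ tend to $0$ as $j\to\infty$.
\end{lemma}

\noindent
{\bf Proof:} The finitely many entries of $z_0,\ldots,z_{s-1}$ lie in $\mathfrak m$, so $z\in J(s,\pi)$ for some non-zero $\pi\in\mathfrak m$. Then $\sigma^j(z)\in J(s,\pi^{q^j})$, and (\ref{E2}) gives $p^t\psi^j(z)\in J(s,\pi^{q^j})$.\eop

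\begin{prop}\label{P1}
The center $x$ lies in $T$ if and only if $|B|\le 1$.
\end{prop}

\noindent
{\bf Proof:} Suppose that $x\in T$. By Fact \ref{F1} (c) over $k$, there is a $u\in W(O)^r$ with $\psi(\bar u)=\bar u\ne 0$. After replacing $u$ by $p^bu$, the vector $z=\psi(u)-u$ lies in $W(O)^r$, and $\bar z=0$. Put $u^{(j)}=p^t\psi^j(u)\in W(O)^r$. By Lemma \ref{L1}, applied for every $s$,
$$u^{(j+1)}-u^{(j)}=p^t\psi^j(z)\longrightarrow 0.$$
Hence the $u^{(j)}$ converge to some $w\in W(O)^r$. Passing to the limit in $G\sigma(u^{(j)})=p^bu^{(j+1)}$ gives $\psi(w)=w$. Each $u^{(j)}$ reduces to $p^t\bar u$ and $\mathfrak m$ is open in $O$, so $\bar w=p^t\bar u\ne 0$.

The field $\widehat K$ lies over the generic point of $S$. By $(*)$ and Fact \ref{F1} (c), the fixed vectors of $\psi$ over $\widehat K$ form a line over $\mathbb Q_q$. Thus $v\in\mathbb Q_q\,w\subseteq W(O)[1/p]^r$. Now (\ref{E1}) gives $v\in W(O)^r$, and so $|B|\le 1$.

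Conversely, suppose that $|B|\le 1$. Then $y=(v_0,\ldots,v_{2t},0,0,\ldots)$ lies in $W(O)^r$, and $y\equiv v$ modulo $p^{2t+1}W(\widehat K)^r$. The additive map $p^t\psi^j$ preserves $W(\widehat K)^r$ and sends $v$ to $p^tv$. Therefore
\begin{equation}\label{E3}
p^t\psi^j(y)\equiv p^ty\pmod{p^{2t+1}}\qquad\text{for all }j\ge 0.
\end{equation}
By (\ref{E1}), this congruence holds in $W(O)^r$.

Assume that $x\notin T$. Then all slopes of $\psi$ over $k$ are positive. By Fact \ref{F1} (b) we have $\psi^j(\bar y)\in p^{t+1}W(k)^r$ for large $j$, so the image of (\ref{E3}) in $W(k)^r$ shows that $\bar y\in p^{t+1}W(k)^r$. By Lemma \ref{L1} with $s=t+1$, the coordinate of index $t$ of $p^t\psi^j(y)$ tends to $0$. But by (\ref{E3}) this coordinate equals $(p^ty)_t=v_0^{p^t}\ne 0$ for every $j$. This contradiction proves that $x\in T$.\eop

\subsection{Conclusion of the proof}\label{S33}

By Fact \ref{F4}, a non-zero prime of $B$ is the center of an absolute value on $K$ with $|B|\le 1$. By Proposition \ref{P1} its image in $S$ lies in $T$. The zero ideal of $B$ maps to the generic point, which also lies in $T$. Hence $\Spec B\to S$ factors through a morphism
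$$\rho:\Spec B\to T.$$

Let $g\in A$ be a non-zero element with $\Spec A[1/g]\subseteq T$. We claim that every $f\in B$ is integral over $A[1/g]$. If $f$ is not, then $f\ne 0$ and $f$ does not belong to the noetherian domain $D=A[1/g,1/f]$. So $1/f$ lies in a non-zero prime of $D$, and Fact \ref{F4} gives an absolute value on $K$ with $|D|\le 1$ and $|f|>1$. Since $|g|=1$, its center on $A$ lies in $T$. This contradicts Proposition \ref{P1} and proves the claim.

The inclusion $A[1/g]\subseteq B[1/g]$ is thus integral and of finite type. So it is finite, and it induces a surjection on spectra. The open sets $\Spec A[1/g]$ cover $T$, and therefore $\rho$ is finite and surjective. By Fact \ref{F3} the scheme $T$ is affine, which proves Theorem \ref{T1}.\eop

\section{Consequences of Theorem \ref{T1}}\label{S4}

We return to the setting of Section \ref{S1}. Both corollaries are local on $S$, so we take $S$ affine.

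\subsection{Proof of Corollary \ref{C1}}\label{S41}

As in \cite{LV}, Subsection 4.1, we intersect break point loci. The set $S_{\ge\nu}=\{x\in S\mid\nu_x\ge\nu\}$ is closed by Fact \ref{F2}. A convex polygon passing through all break points of $\nu$ lies on or below $\nu$. Hence $S_\nu$ is the intersection of $S_{\ge\nu}$ with the loci $T_{(a,b)}(\mathcal C)$, where $(a,b)$ runs through the break points of $\nu$. By Theorem \ref{T1} it is the reduced scheme of a finite fiber product of affine schemes over $S$, and so it is affine.\eop

\subsection{Proof of Corollary \ref{C2}}\label{S42}

Let $\mathcal E$ be the constant $F^n$-crystal of rank $1$ and slope $0$. The $p$-rank of $\mathcal C$ at $x$ is $m$ exactly when $(m+1,0)$ is a break point for $\mathcal C\oplus\mathcal E$ at $x$. Thus $S_m=T_{(m+1,0)}(\mathcal C\oplus\mathcal E)$, and Theorem \ref{T1} applies.\eop

\subsection{Complements}\label{S43}

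\begin{remark}\label{R1}
If $b=0$, as in Corollary \ref{C2}, one can take $t=0$. Then $B$ is generated by the entries of a non-zero solution $v_0\in K^r$ of the equation $v_0=G_0v_0^q$, where $G_0$ is $G$ modulo $p$. For general $b$, the $2t$ further coordinates compensate for the factor $p^t$ in the two uses of (\ref{E3}).
\end{remark}

\begin{remark}\label{R2}
In Section \ref{S3}, the fact that the slope $b$ has multiplicity at most $1$ is used only to make $v$ and $w$ proportional. It cannot be dropped. As in the introduction of \cite{Y}, take a family of elliptic curves over a smooth curve $X$ over $\bar{\mathbb F}_p$ with exactly one supersingular fiber, and form the product family over $X\times X$. The locus where the slope $0$ occurs is the complement of a point in a surface, which is not pure.
\end{remark}

\end{document}
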